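\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}{\gamma}
\newcommand{\e}{\epsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathsf T}

\begin{document}

\title{Reciprocality of Twisted Alexander Invariants\\ by Turning Over a Grid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hillman, Silver and Williams proved that the twisted Reidemeister torsion of a knot is reciprocal whenever the representation is conjugate to its dual. We give a short proof that does not use Poincar\'e duality. A grid diagram determines a square array of elements of the knot group from which the torsion can be read. Turning the diagram over transposes the array and inverts its entries.
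\end{abstract}

{\renewcommand{\thefootnote}{}\footnotetext{Mathematics Subject Classification: Primary 57K14.}}

\section{Introduction}

The Alexander polynomial of a knot changes only by a unit when $t$ is replaced by $t^{-1}$. This was first proved by H.~Seifert \cite{seifert}. Later G.~Torres and R.H.~Fox \cite{tf} obtained it by comparing two presentations of the knot group, and J.~Milnor \cite{milnor} obtained it from a duality theorem for Reidemeister torsion. We are concerned with the same symmetry for the twisted invariants of X.S.~Lin \cite{lin} and M.~Wada \cite{wada}.

Let $\F$ be any field. For elements of $\F(t)$, the symbol $\doteq$ means equality up to a unit $ct^i$ of $\F[t^{\pm1}]$. A nonzero $f\in \F(t)$ is {\it reciprocal} if
\begin{equation} f(t^{-1})\doteq f(t). \end{equation}
The unit here is necessarily $\pm t^i$, since using $f(t^{-1})=ct^if(t)$ twice gives $c^2=1$.

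We recall Wada's construction. Let $k\subset S^3$ be an oriented knot with group $\pi$ and positive meridian $\mu$. Any conjugate of $\mu$ or $\mu^{-1}$ will be called a {\it meridian}. Let $\e:\pi\to\Z$ be the homomorphism with $\e(\mu)=1$. A representation $\g:\pi\to{\rm GL}_n\F$ determines a ring homomorphism
$$\Phi:\Z[\pi]\to M_n(\F[t^{\pm1}]),\qquad \Phi(g)=t^{\e(g)}\g(g)\quad (g\in\pi).$$
The polynomial $\det\Phi(\mu-1)$ has constant term $\pm1$, so it is nonzero. Since $\mu^{-1}-1=-\mu^{-1}(\mu-1)$, we have
\begin{equation}\label{meridian}
\det\Phi(x-1)\doteq\det\Phi(\mu-1)\quad\text{for every meridian } x.
\end{equation}

Choose a presentation $\langle x_1,\ldots,x_m\mid r_1,\ldots,r_{m-1}\rangle$ of $\pi$ whose generators are meridians, for instance a Wirtinger presentation. Throughout, $[B_{ij}]$ denotes the square matrix with the $n\times n$ block $B_{ij}$ in position $(i,j)$, for $1\le i,j\le m-1$. Put $M^0=[\Phi(\partial r_i/\partial x_j)]$, where the derivatives are those of Fox.

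\begin{definition}\label{wada} The {\it Wada invariant} of $k$ and $\g$ is
$$W_\g(t)=\frac{\det M^0}{\det\Phi(x_m-1)}.$$
\end{definition}

Conjugating $\g$ conjugates both matrices and so leaves $W_\g(t)$ unchanged. Up to units, $W_\g(t)$ is also independent of the presentation \cite{wada}.

\begin{remark}\label{invariance} The independence is elementary and involves no duality; here is the standard argument. The augmentation ideal $I$ of $\Z[\pi]$ is presented, as a left module, by the generators $x_j-1$ and the matrix of all Fox derivatives. Hence $M^0$ presents $\F[t^{\pm1}]^n\otimes_{\Z[\pi]}N(x_m)$, where $N(x)=I/\Z[\pi](x-1)$ and $\pi$ acts on row vectors by $\Phi$. Now $N(x^{-1})=N(x)$, and right multiplication by $g\in\pi$ gives $N(x)\cong N(g^{-1}xg)$. So the module is the same for every choice of presentation, and $\det M^0$ generates its $0$th elementary ideal.
\end{remark}

When $\det M^0\ne0$, the Reidemeister torsion $\tau_\g(t)$ of the knot exterior, with coefficients in $\F(t)^n$ twisted by $\Phi$, is defined, and
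\begin{equation}\label{torsion}\tau_\g(t)\doteq W_\g(t).\end{equation}
This is due to T.~Kitano \cite{kitano} and to P.~Kirk and C.~Livingston \cite{kl}. We need it only to express the conclusion in the language of torsion.

Kitano \cite{kitano} established reciprocality for special orthogonal representations, and Kirk and Livingston \cite{kl} treated unitary ones. J.A.~Hillman, D.S.~Silver and S.G.~Williams \cite[Theorem 3.2]{hsw} proved it for every ${\rm SL}_n\F$ representation that is conjugate to its dual, and showed that it can fail without that hypothesis. T.~Kitayama \cite{kitayama} for knots, and S.~Friedl, T.~Kim and Kitayama \cite{fkk} for $3$-manifolds, compare the torsion of a representation with that of its dual. They also determine the unit, which we do not attempt. All of these proofs follow Milnor's method. For a knot exterior it requires the dual cell structure with its equivariant intersection pairing, the behavior of torsion under duality, subdivision and exact sequences, and the torsion of the boundary torus.

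The proof below uses van Kampen's theorem, column operations and transposition instead. It borrows from earlier work on the untwisted polynomial. Viewing the knot both from above and from below is the idea of Torres and Fox \cite{tf}. The presentation in Lemma \ref{presentation} is due to L.~Neuwirth \cite{neuwirth}. C.~Manolescu, P.~Ozsv\'ath, Z.~Szab\'o and D.~Thurston \cite{most} combined it with subtraction of adjacent columns to compute the Alexander polynomial from the winding numbers of a grid diagram. Flipping a grid across its diagonal is a familiar symmetry in that subject \cite{most,oss}. What we add is the observation that the computation survives when winding numbers are replaced by elements of the knot group, and that the flip then produces the dual representation. The elements in question are Dehn's region generators, which enter twisted polynomials in a different way in \cite{cdr}.

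In Section \ref{grids} we express $W_\g(t)$ in terms of a grid diagram. In Section \ref{reciprocality} we turn the diagram over and deduce the theorem of Hillman, Silver and Williams.

\section{Grid diagrams}\label{grids}

Write $S^3=\R^3\cup\{\infty\}$, with coordinates $(u,v,z)$, and take $\infty$ as base point. A knot is in {\it grid position} of size $m$ if it is a polygon consisting of
\begin{itemize}
\item $m$ {\it lower edges}, the $i$th lying in the line $v=i,\ z=-1$;
\item $m$ {\it upper edges}, the $j$th lying in the line $u=j,\ z=1$;
\item $2m$ edges parallel to the $z$-axis, joining the ends of the lower edges to the ends of the upper edges.
\end{itemize}
Every knot is isotopic to one in grid position (see \cite{oss}, for example). To see this, twist each crossing of a diagram until the overstrand is parallel to the $v$-axis and the understrand to the $u$-axis. Approximate the rest by staircases, perturb so that no two edges are collinear, and respace the edges.

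Let $k$ be in grid position. For $0\le i,j\le m$, the line
$$\ell_{ij}=\{(j+\tfrac12,\ i+\tfrac12,\ z): z\in\R\}$$
misses $k$. Oriented upward, it is a loop based at $\infty$. Let $g_{ij}\in\pi$ be its class.

Set $e_{ij}=1$ if the $j$th upper edge meets the plane $v=i+\frac12$, and $e_{ij}=0$ otherwise. For $1\le i<m$ and $0\le j\le m$, define the word
$$w_{ij}=x_1^{e_{i1}}x_2^{e_{i2}}\cdots x_j^{e_{ij}},$$
so that $w_{i0}=1$. Put $r_i=w_{im}$.

\begin{lemma}\label{presentation} The group $\pi$ has the presentation $\langle x_1,\ldots,x_m\mid r_1,\ldots,r_{m-1}\rangle$, in which each $x_j$ is a meridian and $w_{ij}$ represents $g_{ij}$.
\end{lemma}

\begin{proof} The sphere $S=\{z=-1\}\cup\{\infty\}$ divides $S^3\setminus k$ into a lower piece $L$ and an upper piece $U$, with common boundary $S\setminus k$. The piece $L$ is a ball with the lower edges deleted from its boundary, so it is simply connected. The piece $U$ is a ball from which we have deleted the same boundary arcs and also $m$ arches, one in each of the parallel planes $u=j$. Hence $\pi_1U$ is free on meridians $x_1,\ldots,x_m$, where a loop acquires the letter $x_j$ when it passes under the $j$th arch in the direction of increasing $u$.

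The lines $v=i+\frac12$ in $S$, for $1\le i<m$, are loops at $\infty$. They cut $S$ into open disks containing one lower edge each, so they generate $\pi_1(S\setminus k)$. The $i$th of them spells $r_i$ in $\pi_1U$, and van Kampen's theorem gives the presentation.

Since $L$ is simply connected, the part of $\ell_{ij}$ below $S$ can be replaced by the ray $v=i+\frac12,\ u\le j+\frac12$ in $S$. The resulting loop lies in $U$ and spells $w_{ij}$.
\end{proof}

\begin{prop}\label{formula} For a knot in grid position of size $m$, and any $\g:\pi\to{\rm GL}_n\F$,
\begin{equation}\label{front}
W_\g(t)\doteq\frac{\det[\Phi(g_{ij}-1)]}{(\det\Phi(\mu-1))^m}.
\end{equation}
\end{prop}

\begin{proof} Use the presentation of Lemma \ref{presentation}. Since $\partial r_i/\partial x_j=e_{ij}w_{i,j-1}$, we have
$$\frac{\partial r_i}{\partial x_j}\,(x_j-1)=g_{ij}-g_{i,j-1}\quad\text{in }\Z[\pi].$$
For each $j<m$, multiply the $j$th block column of $M^0$ on the right by $\Phi(x_j-1)$. Then, working from left to right, add each block column to the next. The sums telescope, and because $g_{i0}=1$ the result is $[\Phi(g_{ij}-1)]$. Therefore
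$$\det[\Phi(g_{ij}-1)]=\det M^0\prod_{j=1}^{m-1}\det\Phi(x_j-1)=W_\g(t)\prod_{j=1}^{m}\det\Phi(x_j-1).$$
Now apply (\ref{meridian}).
\end{proof}

\begin{example} A trefoil has a grid position in which the five upper edges span the intervals $[1,3]$, $[2,4]$, $[3,5]$, $[1,4]$, $[2,5]$. The relators are $x_1x_4$, $x_1x_2x_4x_5$, $x_2x_3x_4x_5$ and $x_3x_5$. Write $a,b,c$ for $x_1,x_2,x_3$. Then $ab=bc=ca$, and
$$(g_{ij})_{1\le i,j\le4}=\begin{pmatrix} a&a&a&1\\ a&ab&ab&c\\ 1&b&ab&c\\ 1&1&c&c\end{pmatrix}.$$
For the trivial $1$-dimensional representation, $\Phi$ sends $a,b,c$ to $t$. The numerator of (\ref{front}) is $(t-1)^4(t^2-t+1)$, which gives the expected value $(t^2-t+1)/(t-1)$.
\end{example}

\section{Proof of reciprocality}\label{reciprocality}

Write $A^\T$ for the transpose of a matrix $A$. The {\it dual} of $\g$ is the representation $\bar\g(g)=\g(g^{-1})^\T$. We keep $k$ in grid position.

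\begin{lemma}\label{flip} For any $\g:\pi\to{\rm GL}_n\F$,
\begin{equation}\label{back}
W_\g(t)\doteq\frac{\det[\Phi(g_{ji}^{-1}-1)]}{(\det\Phi(\mu-1))^m}.
\end{equation}
\end{lemma}

\begin{proof} The rotation $(u,v,z)\mapsto(v,u,-z)$ fixes $\infty$ and carries $k$ to another oriented knot $k'$ in grid position of size $m$, with upper and lower edges exchanged. Use it to identify the group of $k'$ with $\pi$. This identification respects meridians and $\e$, so $W_\g(t)$ can be computed from $k'$. The rotation carries $\ell_{ji}$ to $\ell_{ij}$ and reverses its direction. Hence the $(i,j)$ element of the array for $k'$ is $g_{ji}^{-1}$, and (\ref{back}) is Proposition \ref{formula} for $k'$.
\end{proof}

\begin{theorem}\label{thm} Let $\pi$ be the group of a knot, let $\F$ be a field, and let $\g:\pi\to{\rm GL}_n\F$ be a representation. Then
$$W_{\bar\g}(t^{-1})\doteq W_\g(t).$$
In particular, if $\det M^0\ne0$ and $\g$ is conjugate to $\bar\g$, then $\tau_\g(t)$ is reciprocal.
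\end{theorem}

\begin{proof} Replacing $\g$ by $\bar\g$ and $t$ by $t^{-1}$ changes $\Phi(g)$ into $\Phi(g^{-1})^\T$, for every $g\in\pi$. Thus (\ref{back}) becomes
$$W_{\bar\g}(t^{-1})\doteq\frac{\det[\Phi(g_{ji}-1)^\T]}{(\det\Phi(\mu^{-1}-1))^m}.$$
The matrix in the numerator is the transpose of $[\Phi(g_{ij}-1)]$. By (\ref{meridian}) and (\ref{front}), the right-hand side is $W_\g(t)$ up to a unit. If $\g$ is conjugate to $\bar\g$, then $W_{\bar\g}=W_\g$, and the last assertion follows from (\ref{torsion}).
\end{proof}

For $\g$ with values in ${\rm SL}_n\F$, the last assertion is Theorem 3.2 of \cite{hsw}.

\begin{remark} If $\F=\C$ and $\g$ is unitary, then $\bar\g$ is the complex conjugate of $\g$. The theorem then says that, up to a unit, inverting $t$ in $W_\g(t)$ has the same effect as conjugating its coefficients. This is the form of the symmetry in \cite{kl}.
\end{remark}

The orthogonal case of \cite{kitano} and the corollaries of \cite{hsw} follow at once.

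\begin{cor} Suppose that $\det M^0\ne0$. If $\g$ takes values in ${\rm O}_n\F$, in a symplectic group, or in ${\rm SL}_2\F$, then $\tau_\g(t)$ is reciprocal.
\end{cor}

\begin{proof} In each case there is an invertible matrix $A$ with $\g(g)A\,\g(g)^\T=A$ for all $g$. For ${\rm SL}_2\F$ take $A=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Then $\bar\g(g)=A^{-1}\g(g)A$, and Theorem \ref{thm} applies.
\end{proof}

\end{document}
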